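\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\step}[1]{\par\medskip\refstepcounter{equation}\noindent(\theequation)\ \emph{#1}\ }
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbf{H}}
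\newcommand{\sK}{\mathsf{K}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\cliff}{\mathrm{Cliff}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\mf}{\mathrm{mf}}
\newcommand{\MF}{\mathrm{MF}^\tau_G(G_P;W)}
\newcommand{\Perf}{\mathrm{Perf}^\tau(\cV)}
\newcommand{\SRep}{\mathfrak{SRep}^\tau}

\title{\Large\textbf{Dirac families and matrix factorizations\\
for all compact groups and all levels}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine the twisted, conjugation-equivariant matrix factorizations on an
arbitrary compact Lie group, for every graded central extension of any of its
twisted loop groups. They are the $2$-periodic perfect complexes of Clifford
modules on an explicit closed set of conjugacy classes. At regular levels, of
any signature and symmetric or not, Dirac families identify them with the
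admissible representations of the loop group. This extends a theorem of Freed
and Teleman, who treated connected groups at positive, transgressed levels. At
a degenerate level, the category is either zero or not semi-simple.
\end{abstract}

\section{Introduction and background}

Let $G$ be a compact Lie group and $P$ a principal $G$-bundle over the circle.
The group $\cG$ of smooth gauge transformations of $P$ is the loop group $LG$
if $P$ is trivial, and a twisted loop group otherwise. It acts on the space
$\cA$ of connections. Taking holonomy turns $[\cA\!:\!\cG]$ into the
conjugation quotient $[G_P\!:\!G]$ of a union $G_P$ of components of $G$, and
every component occurs for some $P$. A \emph{twisting} $\tau$ will be a smooth
central extension $\cG^\tau$ of $\cG$ by the circle $\bT$, together with a
continuous grading $\cG\to\bZ/2$. It has a \emph{level} $\kappa$, a bilinear
form which need not be definite, non-degenerate, or even symmetric.

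Suppose that $\tau$ is \emph{regular}; the essential condition is that $\kappa$
be non-degenerate. The graded admissible $\tau$-representations of
$\cG\ltimes\cliff(L\frg)$ then form a semi-simple super-category $\SRep$.
Freed, Hopkins and Teleman \cite{fht1,fht2,fht3} attach to each representation
a family of Dirac operators over $\cA$, and prove that this gives an isomorphism
\begin{equation}\label{fhtiso}
K^*(\SRep)\cong K_G^{\tau+*}(G_P).
\end{equation}

Freed and Teleman \cite{ft} recognized the square of the Dirac family as a
super-potential $W$ coming from loop rotation. They lifted \eqref{fhtiso} to an
equivalence between $\SRep$ and a category of matrix factorizations of $W$.
Their theorem is for connected $G$ and for positive twistings transgressed from
$BG$. Its proof is given in outline, with the last steps written for
torsion-free $\pi_1G$, and the foundations of equivariant curved Fredholm
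complexes are left to a sequel. Luecke \cite{lue} later derived character
formulas from the finite-dimensional Dirac factorizations. We know of no later
extension of the equivalence itself.

We remove these hypotheses. Theorem~\ref{dirac} lifts \eqref{fhtiso} to an
equivalence of differential $\bZ/2$-graded (dg) categories for all compact
groups and all regular twisting classes. Theorem~\ref{all} drops regularity as
well, and computes the category of factorizations for every twisting. It shows
that non-degeneracy is the exact condition for this category, when non-zero, to
be semi-simple.

The strategy of localizing over conjugacy classes and reducing to Thom
complexes is that of \cite{ft}. There, the singular classes are eliminated by
Koszul duality and the positivity of a Casimir operator. We expand a minimal
model to second order instead, and this works at any level. The other local
ingredient is a smooth, equivariant form of Kn\"orrer periodicity
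\cite{kno,beh}, which we prove; for algebraic quadratic bundles see
\cite[\S2]{tel}. The representation theory is quoted from \cite{fht3}.

\begin{remark}
Our equivalences are linear. The problem raised in \cite{ft} of deriving a
braided tensor structure on factorizations from the Pontryagin product is not
solved here.
\end{remark}

Throughout, commutators and equivariance obey the sign rule, odd elements of
$\cG^\tau$ act by odd operators, and $\bT$ acts by its standard character. The
generator of its Lie algebra which acts as $\mi$ is called $\sK$.

\section{The main results}

\step{Slices and levels.}
We use $dt$ to identify the Lie algebra $L\frg$ of $\cG$ with the translations
of $\cA$, and write $X=\cA/\cG$ for the compact space of conjugacy classes in
$G_P$. A connection $A$ has a compact stabilizer $Z=Z_A$, with identity
component $Z^\circ$ and Lie algebra $\frz=\frz_A=\ker\nabla_A$. The pre-images
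of $Z$ and $Z^\circ$ in $\cG^\tau$ are $\tZ$ and $\tZ^\circ$. For a small
invariant ball $U\subset\frz$, the \emph{slice} $\zeta\mapsto A+\zeta$ embeds
$[U\!:\!Z]$ as an open substack of $[\cA\!:\!\cG]$. Twisted equivariant bundles
become $\tZ$-equivariant bundles on $U$.

Split $\frg=\frc\oplus\frg'$ into its center and derived algebra. The space
$\frc_0\subset L\frc$ of parallel sections does not depend on $A$. The algebra
$L\frg'$ is a sum of possibly twisted loop algebras of simple Lie algebras,
which we call the \emph{affine summands}. Every $\frz_A$ lies in
$\frl:=\frc_0\oplus L\frg'$.

A \emph{moment map} for $\tau$ is a $\cG$-equivariant family, indexed by
$A\in\cA$, of linear splittings $\xi\mapsto\xi_A$ of the central extension over
$\frl$, such that
\begin{equation}\label{moment}
\xi_{A+\eta}=\xi_A+\kappa(\xi,\eta)\,\sK\qquad(\xi,\eta\in\frl).
\end{equation}
Here the level $\kappa$ is an invariant bilinear form on $\frl$, the direct sum
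of a form on $\frc_0$ and of multiples of the $L^2$ Killing forms of the affine
summands. By equivariance, $\kappa$ records the commutators in $\cG^\tau$
between a maximal torus of $Z$ and its lattice of loops. It is therefore
determined by $\tau$, and restricts to the form of \cite[\S2]{fht3}, up to
normalization and transposition. In a representation, we let $J_A(\xi)$ be
$-\mi$ times the action of $\xi_A$.

A \emph{symmetrizer} is an invertible $\cG$-equivariant operator $S$ on $\frl$,
preserving $\frc_0$ and scalar on each affine summand, for which
\[
b(\xi,\eta):=\kappa(S\xi,\eta)
\]
is symmetric. Moment maps and symmetrizers always exist (Lemma~\ref{exist}),
and we fix one of each. For symmetric $\kappa$ the natural choice is $S=1$,
which gives the super-potential of loop rotation. For non-symmetric $\kappa$,
rotation does not lift to $\cG^\tau$ \cite[\S15]{fht3}, and $S$ provides a
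substitute.

\step{Curved Fredholm complexes.}
A \emph{model} on the slice at $A$ consists of a finite-dimensional graded
unitary $\tZ$-module $E_0$ and a smooth equivariant map $d$ from $U$ to the odd
endomorphisms of $E_0$, such that
\begin{equation}\label{potential}
d(\zeta)^2=W(\zeta):=e+J_A(S\zeta)+\tfrac12\,b(\zeta,\zeta)
\end{equation}
for some \emph{constant} self-adjoint operator $e$. Since $S\zeta$ centralizes
$\zeta$, the term $J_A(S\zeta)$ commutes with all equivariant bundle maps. By
\eqref{moment}, a model restricts to a model on the slice at $A+\zeta$, with
new constant $W(\zeta)$.

A \emph{curved Fredholm complex} over an open set $O\subset X$ is a graded,
twisted equivariant bundle $E$ with an odd equivariant endomorphism $d$, subject
to the following condition. Each point has a slice on which $(E,d)$ is a direct
sum of models, all but finitely many of them contractible. Here a bundle is a
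locally free sheaf, of at most countable rank, over the smooth complex
functions, so the sums are algebraic. Morphisms are the equivariant bundle maps
which intertwine $d^2$. With the differential $[d,\,\cdot\,]$, we obtain a dg
category $\mf(O)$.

The category $\MF$ is obtained by patching these objects along homotopy
equivalences. Precisely, it is the category of global sections of the
hypersheaf of dg categories associated to $O\mapsto\mf(O)$. We only use two
formal properties of this construction \cite[\S6.5]{lur}: it preserves stalks,
and it turns stalkwise quasi-equivalences into quasi-equivalences. At regular
levels the patching will turn out to be unnecessary.

\step{Regular levels.}\label{regular}
Call $\tau$ \emph{regular} if $\kappa$ is non-degenerate and $\tau$ is
analytically regular in the sense of \cite[\S2]{fht3}. The latter condition
asks that $\tau$ be the sum of a Heisenberg extension of $L\frc/\frc_0$ and an
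extension of a complementary subgroup of $\cG$. The Heisenberg cocycle is to be
given by a Fredholm operator, and we ask in addition that this operator have
compact resolvent. The standard cocycle, given by $d/dt$, qualifies. As the
Heisenberg summand is topologically trivial, these analytic conditions can be
met within any class of twistings with non-degenerate level.

The objects of $\SRep$ are the graded unitary $\tau$-representations of
$\cG\ltimes\cliff(L\frg)$ which are finite-multiplicity Hilbert sums of
lowest-weight modules for the Lie algebra and Clifford algebra. The
polarization is the one defined by the cocycle, so it is reversed on summands
of negative level. We regard $\SRep$ as a dg category with zero differential.

The form $b(S^{-1}\xi,S^{-1}\eta)$ is symmetric and non-degenerate. Choose an
invariant orthogonal splitting $\frl=\frl_+\oplus\frl_-$ into a positive and a
negative part for it, compatible with the decomposition of $\frl$ into $\frc_0$
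and affine summands. Changing the sign on $\frl_-$ gives an inner product $m$.
Extend $m$ by an invariant $L^2$ product on the remaining central loops, and
use self-adjoint Clifford generators with $\chi(\xi)^2=\frac12m(\xi,\xi)$.

For $\bH\in\SRep$, write the skew-adjoint Dirac family of
\cite[Ch.~V]{fht3}, formed with $m$, as $\mi\sqrt2\,Q_A$. It is a sum of
anti-commuting pieces, recalled in \eqref{input}. Collect those belonging to
$\frl_-$ into $Q_A^-$ and the rest into $Q_A^+$. Put
\begin{equation}\label{family}
D_A=Q_A^++\mi\,Q_A^-,\qquad
\bH_A=\text{the algebraic span of the eigenvectors of }Q_A^2.
\end{equation}

\begin{theorem}\label{dirac}
Let $G$ be any compact Lie group, $P$ any principal $G$-bundle on the circle,
and $\tau$ any regular twisting. The family $(\bH_\bullet,D_\bullet)$ is a
curved Fredholm complex over $X$, and both functors
\[
\SRep\xrightarrow{\ \bH\,\mapsto\,(\bH_\bullet,D_\bullet)\ }\mf(X)
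\longrightarrow\MF
\]
are quasi-equivalences of dg categories.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Take $G$ connected, $\tau$ positive and transgressed, $S=1$, and the
moment map which gives the natural splitting over the constant loops at $A=0$.
Then \eqref{potential} with $e=0$ is the local super-potential of \cite{ft},
and we recover their theorem. In \cite{ft} the constant is integral, after a
rescaling which makes the critical values integers. We allow real constants
instead of rescaling.
\item For any regular $\tau$ and any invariant inner product $m$ as above, the
relation $m(\xi,S\eta)=\kappa(\xi,\eta)$ defines a symmetrizer with
$\frl_-=0$. Then $D=Q$, and Theorem~\ref{dirac} lifts \eqref{fhtiso} by means
of the very same operators. With $S=1$ at an indefinite symmetric level,
$D_A^2$ is unbounded in both directions, but the theorem still holds.
\end{enumerate}
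\end{remark}

\step{Arbitrary levels.}
Now let $\tau$ be any twisting. Let $\frl^0$ be the radical of $b$. Let
$\frl^1$ be the sum of the affine summands of non-zero level and of an
invariant complement to $\frl^0\cap\frc_0$ in $\frc_0$. Each stabilizer algebra
splits into ideals,
\[
\frz=\frn\oplus\fra,\qquad\frn=\frz\cap\frl^0,\quad\fra=\frz\cap\frl^1,
\]
and $b$ is non-degenerate on $\fra$. Call $A$ a \emph{Verlinde connection} if
\begin{enumerate}
\item[(V1)] $\fra$ is abelian, and
\item[(V2)] the splitting $\xi\mapsto\xi_A$ over $\frz$ integrates to a
homomorphism $Z^\circ\to\tZ^\circ$.
\end{enumerate}
These connections form a closed invariant submanifold $\cV\subset\cA$ with
normal bundle $\fra$ (Lemma~\ref{locus}). Its image in $X$ is denoted by $V$.
Let $\cliff(\fra)$ be the complex Clifford algebra with relations
$\psi(x)^2=\frac12b(x,x)$.

A \emph{basic complex} is a finite-rank, graded, twisted equivariant bundle $M$
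of $\cliff(\fra)$-modules on $\cV$, such that $J_A(\frz_A)$ annihilates each
fiber $M_A$, together with an odd, equivariant, Clifford-linear differential
$\delta$, $\delta^2=0$. Basic complexes over open subsets of $V$ form a
presheaf of dg categories. Let $\Perf$ be the category of global sections of
its hypersheaf. Near a point, the objects are thus $2$-periodic complexes of
finitely generated projective modules over a twisted crossed product of the
\emph{finite} group $\pi_0Z$ with $C^\infty(\frn)^{Z^\circ}\otimes\cliff(\fra)$.

A basic complex has a Thom complex $\Theta M$ in the style of \cite{abs},
defined on a neighborhood of $\cV$ by
\begin{equation}\label{thom}
(\Theta M)_{A+x}=M_A,\qquad d=\delta_A+\psi(x)\qquad(A\in\cV,\ x\in\fra_A).
\end{equation}

\begin{theorem}\label{all}
For every compact Lie group $G$, every $P$ and every twisting $\tau$, the
functor $\Theta$ induces a quasi-equivalence
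\[
\Perf\ \simeq\ \MF.
\]
\end{theorem}

\begin{corollary}\label{sharp}
The category $\MF$ is zero if and only if $\cV$ is empty. If it is non-zero,
its cohomology category is semi-simple if and only if $\kappa$ is
non-degenerate.
\end{corollary}

\begin{remark}
Let $G$ be connected with torsion-free $\pi_1$, so that all centralizers are
connected. Take the trivial twisting, with the trivial moment map. Then
$\cV=\cA$ and $\fra=0$, and Theorem~\ref{all} identifies the factorizations
with $2$-periodic perfect complexes over the sheaf of smooth class functions on
$G$. For a simply connected $G$ at a mixed level, $V$ is a finite union of
copies of the closed alcove of the level-zero factors, one for each Verlinde
class of the remaining factors.
\end{remark}

\section{The proofs}

\step{Plan.}
After two preliminary lemmas, we study a germ of a factorization. Removing a
contractible summand makes $d$ vanish at the origin. The linear and quadratic
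terms of \eqref{potential} then force the conditions (V2) and (V1),
respectively. At a Verlinde connection, we show that what remains is a Thom
complex. This proves Theorem~\ref{all}. Finally, the germ of a Dirac family is
the Thom complex of its kernel plus a contractible summand, and this gives
Theorem~\ref{dirac}.

\begin{lemma}\label{exist}
Every twisting has a moment map and a symmetrizer.
\end{lemma}

\begin{proof}
The continuous second cohomology of $L\frg'$ has a basis given by the cocycles
$\kappa(\xi,\nabla_A\eta)$, with $\kappa$ running over the Killing forms of the
affine summands \cite{jw}. These classes do not depend on $A$. So there is a
unique $\kappa$ on $L\frg'$, necessarily $\cG$-invariant, and for each $A$ a
splitting over $L\frg'$, with
\[
[\xi_A,\eta_A]=[\xi,\eta]_A+\kappa(\xi,\nabla_A\eta)\,\sK.
\]
The splitting is unique because $L\frg'$ is perfect, and this implies
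equivariance. It also implies \eqref{moment}: by invariance of $\kappa$, the
splitting $\xi_A+\kappa(\xi,\alpha)\sK$ satisfies the relation for $A+\alpha$.

Next, let $\mathscr B$ be the quotient of $\cA$ by the translations
$L\frg'\oplus\nabla L\frc$, and let $\mathscr S$ be the space of splittings
over $\frc_0$. These are affine spaces over $\frc_0$ and $\frc_0^*$. The
identity component $\cG^\circ$ acts trivially on $\mathscr B$. It also acts
trivially on $\mathscr S$, because the commutator in $\cG^\tau$ maps
$\cG^\circ$ continuously to the discrete character group of the compact torus
$\exp\frc_0$. The group $\pi_0\cG$ has a normal, free abelian subgroup $\Pi$ of
finite index which acts trivially on $\frc_0$, and acts faithfully on
$\mathscr B$ by a full lattice of translations. Then $\Pi$ acts on $\mathscr S$
by translations too, so there is a $\Pi$-equivariant affine map
$\mathscr B\to\mathscr S$. Average it over $\pi_0\cG/\Pi$. The result is the
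moment map over $\frc_0$, and its linear part defines $\kappa$ there.

Take $S=1$ on $L\frg'$. On $\frc_0$, where $\cG$ acts through a finite group,
write $\kappa(\xi,\eta)=\langle\xi,k\eta\rangle$ in an invariant inner product.
Since $\ker k$ and $\ker k^*$ are isomorphic representations, there is a polar
decomposition $k=S|k|$ with $S$ orthogonal and equivariant. Then
$\kappa(S\xi,\eta)=\langle\xi,|k|\eta\rangle$ is symmetric.
\end{proof}

\begin{lemma}\label{locus}
For any $A$ and all sufficiently small $\zeta\in\frz_A$, we have $A+\zeta\in\cV$
if and only if $A\in\cV$ and $\zeta\in\frn$. The map $(A,x)\mapsto A+x$
identifies a disk bundle in $\fra$ over $\cV$ with an invariant neighborhood of
$\cV$.
\end{lemma}

\begin{proof}
Fix a maximal torus $T\subset Z^\circ$ and conjugate $\zeta$ into $\frt$. Then
$T$ is also maximal in the stabilizer of $A+\zeta$. By equivariance,
$\xi\mapsto\xi_A$ is a Lie algebra homomorphism on $\frz$. As
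$\pi_1T\to\pi_1Z^\circ$ is onto, (V2) can be tested on $T$, both for $A$ and
for $A+\zeta$. The integrable splittings over $\frt$ form a translate of a
lattice, and the splittings for $A$ and $A+\zeta$ differ by
$\kappa(\,\cdot\,,\zeta)$. So if $\zeta$ is small and $A+\zeta$ satisfies (V2),
then $\kappa(\frt,\zeta)=0$. Now $S\frt=\frt$, and $b$ is non-degenerate on
$\frt\cap\fra$, being definite on each affine summand of non-zero level. Hence
$\zeta\in\frn$. For $\zeta\in\frn$, the connections $A$ and $A+\zeta$ have the
same $\fra$ and the same splitting over $\frt$, so one is Verlinde exactly when
the other is.

It follows that $\cV$ is closed, and meets the slice at any of its points in
$\frn\cap U$. In that slice, $(A,x)\mapsto A+x$ is the identification
$\frn\times\fra=\frz$. The last claim follows from the compactness of $V$.
\end{proof}

\step{Minimal models and vanishing.}
Fix $A$ and work with germs at $0\in\frz$. These form the stalk $\mf_{[A]}$.
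Call a model \emph{minimal} if $d(0)=0$. The first part of the next statement
is the equivariant form of a familiar reduction \cite{eis}.

\begin{proposition}\label{minimal}
Every germ of a curved Fredholm complex is the direct sum of a minimal model
and a contractible complex. In a minimal model, $e=0$ and $J_A(\frz)=0$. A
non-zero minimal model exists only if $A\in\cV$.
\end{proposition}

\begin{proof}
By definition, we may assume that the germ is a single model. The operator $e$
commutes with $d$, because the other terms of \eqref{potential} do. On the
non-zero eigenspaces of $e$, the operator $W$ is invertible near $0$, and
$d/2W$ is a contraction. So we may assume $e=0$.

Then $d(0)^2=0$. Choose a graded invariant decomposition $E_0=F\oplus B\oplus C$
such that $d(0)$ kills $F\oplus B$ and maps $C$ isomorphically to $B$. Near the
origin, define
\[
h=(\mathrm{pr}_B\circ d|_C)^{-1}\circ\mathrm{pr}_B:\ E\to C,\qquad r=dh+hd.
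\]
The map $h$ is equivariant, so it commutes with $W$, and hence $r$ commutes
with $d$. The image of $r$ lies in $C+dC$. Also $r$ is the identity on $C$,
and hence on $dC$. So $r$ is a null-homotopic idempotent, and
$E=\ker r\oplus\mathrm{im}\,r$ with contractible second summand. At the origin,
$\ker r=F$. Trivializing $\ker r$ by $(1-r)|_F$ makes it a minimal model.

In a minimal model, write $d(\zeta)=\gamma(\zeta)+O(|\zeta|^2)$ with $\gamma$
linear. The terms of order $0$, $1$ and $2$ in \eqref{potential} read
\begin{equation}\label{taylor}
e=0,\qquad J_A(S\zeta)=0,\qquad\gamma(\zeta)^2=\tfrac12\,b(\zeta,\zeta).
\end{equation}
Suppose $E_0\neq0$. As $S$ is invertible on $\frz$, the middle equation shows
that $\tZ^\circ$ acts on $E_0$ by a character which kills all the $\xi_A$. This
character is the identity on $\bT$, so its kernel splits the extension, which
is (V2). Because $\tZ^\circ$ acts by scalars, the equivariant map $\gamma$ is
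$Z^\circ$-invariant, and so vanishes on $[\frz,\frz]$. Polarizing the last
equation gives $b([\frz,\frz],\frz)=0$, which is (V1).
\end{proof}

\step{The Thom equivalence on germs.}
Let $A\in\cV$, and write $\zeta=\nu+x\in\frn\oplus\fra$. By (V1), $Z^\circ$
acts trivially on $\fra$. Averaging shows that a germ of a basic complex can be
trivialized as a bundle of $\tZ\ltimes\cliff(\fra)$-modules. Then $\Theta M$
has differential $\delta(\nu)+\psi(x)$, with square $\frac12b(x,x)$. It is
therefore a model, with $e=0$.

\begin{proposition}\label{germ}
The functor $\Theta$ is a quasi-equivalence from germs of basic complexes at
$A$ to $\mf_{[A]}$.
\end{proposition}

\begin{proof}
\emph{Morphisms.} Let $M$, $M'$ have fibers $M_0$, $M_0'$, and let $R$ be the
graded space of Clifford-linear maps $M_0\to M_0'$. Since $\cliff(\fra)$ is a
central simple super-algebra, $c\otimes f\mapsto\psi(c)f$ is an isomorphism
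$\cliff(\fra)\otimes R\cong\Hom(M_0,M_0')$. Identify $\cliff(\fra)$ with
$\Lambda\fra^*$ using $b$, so that $[\psi(x),\,\cdot\,]$ becomes contraction
with $x$. Then $\Hom(\Theta M,\Theta M')$ is the $\tZ$-invariant part of the
complex of germs of $R$-valued differential forms along $\fra$, depending
smoothly on $\nu$. The differential is $\iota+[\delta,\,\cdot\,]$, where
$\iota$ is contraction with the Euler field of $\fra$.

This complex is the direct sum of two subcomplexes: the functions of $\nu$
alone, and the forms whose pull-back to $x=0$ vanishes. The invariants of the
first are $\Hom(M,M')$, embedded by $\Theta$. Let $d_\fra$ be the de Rham
differential along $\fra$. It anti-commutes with $[\delta,\,\cdot\,]$, and
$[\iota,d_\fra]$ is the Lie derivative $\mathcal L$ along the Euler field. On
the second subcomplex, $\mathcal L$ has the inverse
$\omega\mapsto\int_0^1(t^*\omega)\,dt/t$, where $t$ acts by scaling $x$. So
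$d_\fra\mathcal L^{-1}$ is an equivariant contraction of that subcomplex. Hence
$\Theta$ is a quasi-isomorphism on morphisms.

\emph{Objects.} By Proposition~\ref{minimal}, it suffices to show that a
minimal model $E$ is isomorphic to a Thom complex. We have
$d^2=\frac12b(x,x)=\sum_jq_jx_j^2$ in suitable linear coordinates on $\fra$,
with all $q_j\ne0$. We first realize $E$ as a summand of a Thom complex,
adapting Kn\"orrer's argument \cite{kno}, and keeping only
$\tZ^\circ$-equivariance for the moment.

Put $d_0=d|_{x_1=0}$ and $u=(d-d_0)/x_1$. The latter is smooth and
$Z^\circ$-invariant, and
\[
du+ud_0=d_0u+ud=(d^2-d_0^2)/x_1=q_1x_1.
\]
Let $\theta$ be an odd symbol with $\theta^2=q_1$ which anti-commutes with
$d_0$. Give $E'=E\oplus\theta E$ the differential $d_0+x_1\theta$. The
displayed identities show that
\[
s:E\to E',\ \ v\mapsto q_1v+\theta uv,\qquad\qquad
p:E'\to E,\ \ v+\theta v'\mapsto v+uv'
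\]
are chain maps. Their composite is $ps=q_1+u^2$. By \eqref{taylor}, this equals
$2q_1$ at the origin, so it is invertible as a germ. Thus $E$ is a direct
summand of $E'$. Repeat the argument for $d_0$ and the variable $x_2$, and so
on. We find that $E$ is a $\tZ^\circ$-equivariant summand of the Thom complex
of $\cliff(\fra)\otimes E|_\frn$.

Now induce from $\tZ^\circ$ to $\tZ$. Induction commutes with $\Theta$, and $E$
is a summand of the complex induced from its own restriction, by averaging over
the finite group $\pi_0Z$. So $E$ is the image of a closed, even,
$\tZ$-equivariant idempotent $\epsilon$ on some $\Theta M$, where $M$ is basic
and $\delta(0)=0$.

By the first part of the proof, $\epsilon=\Theta f+[d,h]$ for a closed even
endomorphism $f$ of $M$ and some $h$. Since $d(0)=0$, we get
$f(0)=\epsilon(0)$, which is idempotent. The spectral projection of $f(\nu)$
for its eigenvalues near $1$ is then smooth for small $\nu$. It is equivariant
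and commutes with $\delta$ and with $\cliff(\fra)$, so its image is a basic
subcomplex $M_1\subset M$. The chain map $\epsilon:\Theta M_1\to E$ is an
isomorphism at the origin, and hence an isomorphism of germs.
\end{proof}

\step{Globalization: proof of Theorem~\ref{all}.}
By Proposition~\ref{minimal}, the stalks of $\mf$ are quasi-equivalent to zero
away from the closed set $V$. Its hypersheaf is therefore the direct image of
its restriction to $V$: the comparison map is an equivalence on all stalks.
Using the neighborhood from Lemma~\ref{locus}, formula \eqref{thom} defines a
map from the presheaf of basic complexes on $V$ to this restriction. The map is
a quasi-equivalence on stalks by Proposition~\ref{germ}. It therefore induces a
quasi-equivalence on the global sections of the hypersheaves. \qed

\step{Proof of Corollary~\ref{sharp}.}\label{proofsharp}
For $A\in\cV$, let $\mathcal M_A$ be the super-category of finite-dimensional
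graded $\tZ\ltimes\cliff(\fra)$-modules annihilated by $J_A(\frz)$. It is
semi-simple. It is also non-zero: tensor the character supplied by (V2) with
$\cliff(\fra)$, and induce from $\tZ^\circ$ to $\tZ$.

If $\kappa$ is non-degenerate, then $\frn=0$, so $V$ is finite by
Lemma~\ref{locus}. Every complex in $\mathcal M_A$ is homotopy equivalent to
its cohomology. Hence $\Perf\simeq\prod_{[A]\in V}\mathcal M_A$.

If $\kappa$ is degenerate, then $\frn\neq0$ at every $A$, because $\frz_A$
contains $\frc_0$ and meets each affine summand non-trivially. Suppose that
$A\in\cV$. Choose $0\neq M_0\in\mathcal M_A$ and an invariant norm on $\frn$,
and put $\phi=|\nu|^2$. The two-term basic complex $M_0\xrightarrow{\phi^2}M_0$
on the slice is contractible away from the origin, so it extends by zero to an
object of $\Perf$. Multiplication by $\phi$ is a central endomorphism of this
object, with null-homotopic square. It is not itself null-homotopic, since
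every $[\delta,h]$ is divisible by $\phi^2$. So the category is neither zero
nor semi-simple. Finally, $\Perf=0$ if $\cV$ is empty. \qed

\step{The input from representation theory.}\label{input}
Assume from now on that $\tau$ is regular, so that $\fra=\frz$, and use the
notation of \eqref{regular}. The operator $Q_A$ is the sum of three kinds of
anti-commuting pieces. Each affine summand contributes its cubic Dirac operator
\cite{kos,lan}, coupled to $A$. The space $\frc_0$ contributes
$\sum_a\chi(y_a)J_A(y_a)$, for an orthonormal basis $y_a$ adapted to
$\frl_\pm$. The remaining central loops contribute a term which is constant
along slices. We use the following results of \cite{fht3}; they are Theorem~4
there, proved in \S10, and the properties of the Dirac family from Chapter~V.

\begin{theorem}[Freed--Hopkins--Teleman]\label{fht}
Let $\bH\in\SRep$.
\begin{enumerate}
\item The operators $Q_A^\pm$ are odd, self-adjoint, mutually anti-commuting,
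natural in $\bH$, and $\cG^\tau$-equivariant in $A$. For $\xi,\zeta\in\frz_A$,
\[
[Q_A^\pm,\chi(\xi)]=J_A(\xi_\pm),\qquad
Q^\pm_{A+\zeta}=Q_A^\pm\pm\chi\big((S\zeta)_\pm\big).
\]
\item The operator $Q_A^2$ has discrete spectrum with finite multiplicities,
and $Q_A^\pm$ preserve its eigenspaces.
\item The kernel of $Q_A$ vanishes unless $A\in\cV$. For $A\in\cV$, it is a
module over $\tZ\ltimes\cliff(\frz,m)$ annihilated by $J_A(\frz)$. The functor
$\bH\mapsto(\ker Q_A)_{[A]\in V}$ is an equivalence from $\SRep$ to the product
of the super-categories of such finite-dimensional graded modules.
\end{enumerate}
\end{theorem}

Here is the translation from the language of \cite{fht3}. In (1), we have used
$\kappa(\xi,\zeta)=m(\xi,(S\zeta)_+-(S\zeta)_-)$. A change of moment map only
translates the family by an invariant element of $\frc_0$.

Part (2) is read from the squares of the three kinds of pieces. The first is a
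positive multiple of the energy of the affine summand, taken relative to $A$
and to the polarization. The second is $\frac12\sum_aJ_A(y_a)^2$. This is a
scalar on each irreducible $\cG^\circ\ltimes\cliff(L\frg)$-summand of $\bH$,
and tends to infinity along the summands because $\kappa$ is non-degenerate.
The third is the second quantization of the absolute value of the Heisenberg
operator, which has compact resolvent by assumption.

For (3), fix a connection $A_0$ and a maximal torus $T$ in its stabilizer. Send
a Verlinde connection $A\in A_0+\frt$ to the character of $\widetilde T$ which
kills all the $\xi_A$. This is a bijection onto the regular $\tau$-affine
weights, and $\pi_0Z_A$ is the stabilizer of the weight in the extended affine
Weyl group. The kernel of $Q_A$ is the corresponding lowest-weight space. So
(3) is the classification of admissible representations by their lowest-weight
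spaces.

\step{The Dirac family: proof of Theorem~\ref{dirac}.}
Fix any $A$, and for $\zeta\in\frz$ put
\[
\psi(\zeta)=\chi\big((S\zeta)_+\big)-\mi\,\chi\big((S\zeta)_-\big).
\]
The definition of $m$ and Theorem~\ref{fht}(1) give
\[
\psi(\zeta)^2=\tfrac12b(\zeta,\zeta),\qquad
[D_A,\psi(\zeta)]=J_A(S\zeta),\qquad
D_{A+\zeta}=D_A+\psi(\zeta).
\]
Hence $D_{A+\zeta}^2$ has the form \eqref{potential}, with the self-adjoint
constant $e=(Q_A^+)^2-(Q_A^-)^2$. The first equation also identifies
$\cliff(\frz,m)$ equivariantly with $\cliff(\fra)$.

For $\xi\in\frz$, equivariance gives $[Q_A^2,\chi(\xi)]=[Q_A,J_A(\xi)]=0$. So
each eigenspace $\bH(\lambda)$ of $Q_A^2$ is preserved by $\tZ$ and by all the
$Q^\pm_{A+\zeta}$, and defines a model on the slice. There is a constant $c$,
independent of $\lambda$, with $\|Q_{A+\zeta}-Q_A\|\le c|\zeta|$. Therefore
\begin{equation}\label{gap}
|Q_{A+\zeta}|\ \ge\ \sqrt\lambda-c|\zeta|\qquad\text{on }\bH(\lambda).
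\end{equation}

This has two consequences. First, every eigenvector of $Q_{A+\zeta}^2$ lies in
a finite sum of the $\bH(\lambda)$, so $\bH_{A+\zeta}=\bH_A$. This trivializes
$\bH_\bullet$ over each slice. The trivializations are compatible with passing
to a slice at a nearby point and with applying a fixed gauge transformation.
Locally, these two operations generate all transitions between slices, so
$\bH_\bullet$ is a smooth twisted equivariant bundle.

Second, on a ball $U$ that does not depend on $\lambda$, the operator
$Q_{A+\zeta}$ is invertible on every $\bH(\lambda)$ with $\lambda>0$. Since
$[D,Q^+-\mi Q^-]=2Q^2$, the operator $(Q^+-\mi Q^-)/2Q^2$, which commutes with
$D^2$, contracts all these summands. Thus $(\bH_\bullet,D_\bullet)$ is a curved
Fredholm complex. On $\bH(0)=\ker Q_A$, both $Q_A^\pm$ vanish, and the
differential is $\psi(\zeta)$. For $A\in\cV$ we obtain, naturally in $\bH$,
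\begin{equation}\label{split}
(\bH_\bullet,D_\bullet)\big|_U=\Theta(\ker Q_A)\oplus(\text{contractible}).
\end{equation}

Now consider the functors
\[
\SRep\longrightarrow\mf(X)\xrightarrow{\ \mathrm{res}\ }
\prod_{[A]\in V}\mf_{[A]}.
\]
By \eqref{split}, the composite is naturally homotopy equivalent to
$\bH\mapsto(\Theta\ker Q_A)_{[A]}$. This is a quasi-equivalence, by
Theorem~\ref{fht}(3), Proposition~\ref{germ} and the semi-simplicity of the
$\mathcal M_A$.

Each morphism complex in $\mf(X)$ consists of the global sections of a complex
of sheaves of modules over the smooth class functions. Partitions of unity make
the global section functor exact on such sheaves. By Proposition~\ref{minimal},
the cohomology sheaves are supported on the finite set $V$. Hence
$\mathrm{res}$ is a quasi-isomorphism on morphisms. It is essentially
surjective because the composite is. So $\mathrm{res}$ is a quasi-equivalence,
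and then so is $\SRep\to\mf(X)$.

Finally, the hypersheaf of $\mf$ is supported on the finite set $V$, so $\MF$
is the product of the stalks $\mf_{[A]}$. Under this identification,
$\mf(X)\to\MF$ is the functor $\mathrm{res}$. \qed

\end{document}
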